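# Sharp ergodic theorems for random repeated interaction systems in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruneau, Joye and Merkli proved that a finite-dimensional quantum system under i.i.d. repeated interactions converges almost surely in ergodic mean, provided a spectral condition holds. For i.i.d. interactions we give a necessary and sufficient condition, valid on every von Neumann algebra with separable predual. On $B(H)$ we prove a pointwise ergodic theorem for every stationary ergodic sequence of channels, with no hypothesis on the channels. It comes from a splitting of each trajectory into reversible, decaying and escaping parts. As an application, the one-atom maser with correlated random parameters relaxes almost surely in trace norm. Two examples show that the two general theorems cannot be merged.

## 1. Setting and results

Let $\mathfrak M$ be a von Neumann algebra with separable predual $\mathfrak M_*$. All states are normal. A *channel* is a positive linear map $\Phi$ on $\mathfrak M_*$ with $(\Phi x)(1)=x(1)$. It is a contraction by the Russo–Dye theorem. Complete positivity is assumed only where stated.

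Let $\theta$ be an invertible, ergodic, measure-preserving map of a probability space $(\Omega,\mathbb P)$. Let $\Phi_\omega$ be channels such that $\omega\mapsto\Phi_\omega x$ is measurable for each $x$. Write
$$\Phi^n_\omega=\Phi_{\theta^{n-1}\omega}\cdots\Phi_\omega,\qquad x_n=\Phi_\omega^nx,\qquad \mathrm{Av}_N=\frac1N\sum_{n=0}^{N-1}.$$
A *stationary state* is a random state with $\Phi_\omega\sigma_\omega=\sigma_{\theta\omega}$ a.s. A *random observable* is a weak\*-measurable map $X:\Omega\to\mathfrak M$.

In the *i.i.d. case*, $\theta$ is the shift on a product space $\Xi^{\mathbb Z}$ and $\Phi_\omega$ depends only on $\omega_0$. We then put $\bar\Phi=\mathbb E\Phi$.

A channel $\Psi$ is *mean ergodic* if $\mathrm{Av}_N\Psi^n\rho$ converges in norm for every state $\rho$. It is *ergodic* if, in addition, the limit does not depend on $\rho$.

### Previous results

The main theorem of Bruneau, Joye and Merkli [1] assumes that $\dim\mathfrak M<\infty$ and that the channels are i.i.d. It also assumes that, with positive probability, the peripheral spectrum of $\Phi_\omega$ consists of the simple eigenvalue $1$. Its conclusion is that, for a fixed state $\rho_+$,
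$$\mathrm{Av}_N\,\rho_n(X_{\theta^n\omega})\longrightarrow\rho_+(\mathbb EX)\quad\text{a.s.}\tag{1}$$
for all states $\rho$ and all bounded $X=X(\omega_0,\dots,\omega_L)$. Section 4 gives the dictionary with the Hamiltonian formulation of [1].

In finite dimension, this was extended by Nechita and Pellegrini [2], to Markov sequences by Bougron, Joye and Pillet [3], and to eventually strictly positive ergodic sequences by Movassagh and Schenker [4]. The most general theory is that of Ekblad and Schenker [5], which covers all stationary ergodic sequences on matrix algebras. See also [6] for bistochastic sequences and [7] for loss of memory. In finite dimension, the mere existence of Cesàro limits follows from the Beck–Schwartz theorem [8]. That theorem requires a reflexive space, and $\mathfrak M_*$ is reflexive only in finite dimension.

In infinite dimension, Nelson and Roon [9] treat ergodic sequences on finite von Neumann algebras. They assume that, with positive probability, some finite product strictly contracts a projective metric. Souissi and Barhoumi [10] treat deterministic sequences on general algebras, mainly under uniform loss of memory. The case of a single channel is classical [11]. The commutative case belongs to the theory of Markov chains in random environments [12].

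### New results

To my knowledge, the following theorems are new for random channels on infinite-dimensional noncommutative algebras.

**Theorem A (i.i.d. channels, arbitrary algebra).** *In the i.i.d. case the following are equivalent.*

1. *$\bar\Phi$ is mean ergodic.*
2. *$\mathrm{Av}_N\rho_n(A)$ converges a.s. for every state $\rho$ and every $A\in\mathfrak M$.*

*Suppose these hold, and let $\bar\Pi=\lim\mathrm{Av}_N\bar\Phi^n$. For every bounded $X=X(\omega_0,\dots,\omega_L)$, almost surely and simultaneously for all states $\rho$,*
$$\lim_N\mathrm{Av}_N\,\rho_n(X_{\theta^n\omega})=\lim_n(\bar\Pi\rho_n)(\mathbb EX).\tag{2}$$
*In particular, conclusion (1) holds if and only if $\bar\Phi$ is ergodic.*

Now let $\mathfrak M=B(H)$ with $H$ separable. Its predual is the trace class $\mathcal T$, with norm $\|\cdot\|_1$. The set $D=\{x\ge0:\operatorname{tr}x\le1\}$ is compact and metrizable in the weak\* topology defined by the compact operators.

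**Theorem B (arbitrary ergodic sequences on $B(H)$).** *There are measurable families of orthogonal projections $p_\omega$ on $H$ and positive contractive projections $E_\omega$ on $\mathcal T$ with the following properties. For a state $\rho$ put $z_n=\Phi^n_\omega E_\omega\rho$. Almost surely, (a)–(c) hold simultaneously for all $\rho$.*

**(a)** *$E_{\theta\omega}\Phi_\omega=\Phi_\omega E_\omega$, and $\Phi_\omega$ maps $R_\omega=\operatorname{Ran}E_\omega$ isometrically onto $R_{\theta\omega}$.*

**(b)** *For every compact operator $K$,*
$$\|p_{\theta^n\omega}\,\rho_n\,p_{\theta^n\omega}-z_n\|_1\to0,\qquad \mathrm{Av}_N|\operatorname{tr}K(\rho_n-z_n)|\to0.$$
*Moreover, $\lim\|\rho_n-z_n\|_1\le2(1-\operatorname{tr}E_\omega\rho)^{1/2}$.*

**(c)** *$\mathrm{Av}_Nz_n$ converges in trace norm, and $\mathrm{Av}_N\rho_n$ converges weak\* to the same limit. The latter convergence is in trace norm if and only if $\operatorname{tr}E_\omega\rho=1$. The averages $\mathrm{Av}_Nf(\rho_n)$ converge for every weak\*-continuous $f$ on $D$. If $\operatorname{tr}E_\omega\rho=1$, they converge for every bounded trace-norm continuous $f$ on the states.*

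**(d)** *Let $X$ be a random observable with $\mathbb E\|X\|<\infty$. There is an a.s. unique bounded random observable $\hat X$ such that*
$$\hat X_\omega=\Phi_\omega^*\hat X_{\theta\omega}=E_\omega^*\hat X_\omega,\qquad \mathbb E\operatorname{tr}\eta\hat X=\mathbb E\operatorname{tr}\eta X\ \text{ for all stationary states }\eta.$$
*Almost surely, for all $\rho$,*
$$\mathrm{Av}_N\operatorname{tr}(X_{\theta^n\omega}z_n)\to\operatorname{tr}\hat X_\omega\rho.$$
*One may replace $z_n$ by $\rho_n$ here if $\operatorname{tr}E_\omega\rho=1$ or if $X$ is compact-valued.*

This is a random version of the Jacobs–de Leeuw–Glicksberg splitting. The number $1-\operatorname{tr}E_\omega\rho$ is the mass that escapes to infinity. If there is exactly one stationary state $\sigma$, the characterization in (d) shows that the limit there is $\operatorname{tr}(E_\omega\rho)\,\mathbb E\operatorname{tr}\sigma X$.

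Call the process *tight* if $E_\omega$ is a.s. trace preserving.

**Corollary C.** *Let $\mathfrak M=B(H)$.*

1. *The process is tight if and only if, for one faithful state $\chi$, the sequence $\mathrm{Av}_N\mathbb E\chi_n$ has a trace-norm convergent subsequence. In that case $\Phi_\omega^n(1-E_\omega)\to0$ strongly a.s. If $\dim H<\infty$, the process is always tight and this decay is exponential.*
2. *Let the channels be i.i.d. and completely positive. There is a stationary state $\sigma$ with $\|\rho_n-\sigma_{\theta^n\omega}\|_1\to0$ a.s. for all $\rho$ if and only if $\mathbb E[\Phi\otimes\Phi]$ is ergodic.*

The maser application is Theorem D in Section 5. No general rate of convergence is possible in infinite dimension, since even the deterministic maser relaxes arbitrarily slowly [14].

We use the ergodic theorems of Birkhoff and Kingman, and the following two results (see [15]).

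- **Yosida–Kakutani.** If the Cesàro averages of an orbit of a linear contraction converge weakly, they converge in norm.
- **Maker.** If the $f_n$ are uniformly bounded and $f_n\to f$ a.s., then $\mathrm{Av}_Nf_n\circ\theta^n\to\mathbb Ef$ a.s.

We discard $\theta$-invariant null sets without comment.

## 2. Proof of Theorem A

Assume statement 2. Taking expectations shows that $\mathrm{Av}_N\bar\Phi^n\rho$ is weakly Cauchy. The predual of a von Neumann algebra is weakly sequentially complete [16, §III.5], so the Yosida–Kakutani theorem gives statement 1.

Now assume statement 1 and fix $\rho$. Let $\mathcal F_n=\sigma(\omega_0,\dots,\omega_{n-1})$. The martingale method below goes back to Breiman and was used for quantum trajectories by Kümmerer and Maassen [17]. Steps 2–4 replace the compactness available in finite dimension.

**Step 1: reduction.** The bounded variable $\rho_n(X_{\theta^n\omega}-\mathbb EX)$ is $\mathcal F_{n+L+1}$-measurable and has zero conditional expectation given $\mathcal F_n$. Along each residue class modulo $L+1$, these variables are therefore bounded martingale differences. Their averages tend to $0$ a.s., so we may replace $X$ by $\mathbb EX$.

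Since $\bar\Pi\bar\Phi=\bar\Pi$, the sequence $\rho_n(\bar\Pi^*\mathbb EX)$ is a bounded martingale. Hence the right side of (2) exists. It remains to show that
$$A=A^*,\quad\bar\Pi^*A=0\quad\Longrightarrow\quad\mathrm{Av}_N\rho_n(A)\to0\ \text{ a.s.}\tag{3}$$

Choose a faithful state $\chi$, put $\varphi=\bar\Pi\chi$, and let $p$ be the support of $\varphi$. The positive operator $\bar\Pi^*(1-p)$ is annihilated by $\chi$, so it vanishes.

**Step 2: the initial state $\varphi$.** For $B\in\mathfrak M$ put
$$f_n(\omega)=(\Phi_{\theta^{-1}\omega}\cdots\Phi_{\theta^{-n}\omega}\varphi)(B).$$
Since $\bar\Phi\varphi=\varphi$, this is a bounded martingale (Furstenberg's martingale) for the filtration $\sigma(\omega_{-1},\dots,\omega_{-n})$. Its mean is $\varphi(B)$, and $f_n(\theta^n\omega)=\varphi_n(B)$. Maker's theorem gives
$$\mathrm{Av}_N\varphi_n(B)\to\varphi(B)\quad\text{a.s.}\tag{4}$$

**Step 3: states $\rho\le c\varphi$.** Let $A$ be as in (3). Then $\mathrm{Av}_N\bar\Phi^{*n}A\to0$ $\sigma$-weakly. A convex set has the same $\sigma$-weak and $\sigma$-strong closure. So, given $\varepsilon>0$, some finite convex combination $B$ of the operators $\bar\Phi^{*n}A$ satisfies $\varphi(B^2)\le\varepsilon^2$.

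We have $A-B=C-\bar\Phi^*C$ for some $C\in\mathfrak M$. Therefore
$$\rho_n(A-B)=\big[\rho_n(C)-\rho_{n+1}(C)\big]+\big[\rho_{n+1}(C)-\mathbb E(\rho_{n+1}(C)\mid\mathcal F_n)\big].$$
The first bracket telescopes and the second is a bounded martingale difference. Also $|\rho_n(B)|\le c\,\varphi_n(|B|)$. By (4),
$$\limsup_N|\mathrm{Av}_N\rho_n(A)|\le c\,\varphi(|B|)\le c\varepsilon\quad\text{a.s.}$$
This proves (3) for such $\rho$.

**Step 4: all states.** Define a seminorm on $\mathfrak M_*$ by
$$u(x)=\mathbb E\limsup_N|\mathrm{Av}_Nx_n(A)|\le\|A\|\,\|x\|.$$

Consider the GNS representation of $p\mathfrak Mp$ for the faithful state $\varphi$, with vector $\xi$. For $a'$ in the commutant, the vector functional of $a'\xi$ is at most $\|a'\|^2\varphi$. The vectors $a'\xi$ are dense, so these functionals separate the points of $p\mathfrak Mp$. By Hahn–Banach they span a dense subspace of its predual. Step 3 therefore shows that $u$ vanishes on all functionals $x=x(p\cdot p)$.

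By Cauchy–Schwarz, $\|\rho-\rho(p\cdot p)\|\le2\rho(1-p)^{1/2}$. By independence, $u(\rho)=\mathbb Eu(\rho_n)$. Hence, by Jensen's inequality,
$$u(\rho)^2\le4\|A\|^2\,(\bar\Phi^n\rho)(1-p)\qquad\text{for all }n.$$
The Cesàro limit of the right side is $4\|A\|^2\rho(\bar\Pi^*(1-p))=0$. This proves (3), and so (2) for fixed $\rho$.

The sequences in (2) are uniformly Lipschitz in $\rho$, so separability gives one null set for all $\rho$. Finally, if $\bar\Phi$ is ergodic then (2) is (1). Conversely, (1) implies statement 2, and taking expectations gives $\bar\Pi\rho=\rho_+$. ∎

## 3. Proof of Theorem B and Corollary C

### 3.1 Preliminaries

Fix finite-rank projections $P_k\uparrow1$. Let $p,P$ be projections, $q=1-p$ and $x\in D$. Writing $x-pxp=qx+pxq$ and applying Cauchy–Schwarz gives
$$\|P(x-pxp)P\|_1\le2(\operatorname{tr}x\,qPq)^{1/2},\qquad\|x-pxp\|_1\le2(\operatorname{tr}qx)^{1/2}.\tag{5}$$
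We need three further facts.

**(F1)** If $x^j\to x$ weak\* in $D$ and $\lim_k\limsup_j\operatorname{tr}(1-P_k)x^j=0$, then $x^j\to x$ in norm. This follows from (5). The second condition is automatic if $\operatorname{tr}x=1$.

**(F2)** For $\sigma\in D$, the order interval $[0,\sigma]$ is norm compact, again by (5). So its norm and weak\* topologies agree. It equals $\{\sigma^{1/2}B\sigma^{1/2}:0\le B\le1\}$, and a fixed countable set of finite-rank operators $B$ gives a dense subset for every $\sigma$. If $p$ is the support of $\sigma$, then $\bigcup_{c\in\mathbb N}[0,c\sigma]$ is dense in the positive cone of $p\mathcal Tp$, as one sees by compressing with the spectral projections of $\sigma$.

**(F3)** For a channel $\Phi$, the set $\{(x,y)\in D^2:\Phi x\le y\}$ is weak\* closed. Indeed, $\langle v,(\Phi x)v\rangle=\operatorname{tr}Bx$ with $B=\Phi^*(|v\rangle\langle v|)\ge0$. The function $\operatorname{tr}Bx=\sup_k\operatorname{tr}(B^{1/2}P_kB^{1/2}x)$ is weak\* lower semicontinuous.

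Fact (F3) will replace weak\* continuity, which channels generally lack.

**A stationary state of maximal support.** Call a measurable $\eta:\Omega\to D$ stationary if $\Phi_\omega\eta_\omega=\eta_{\theta\omega}$ a.s. Its trace is a.s. constant, so it is zero or a multiple of a stationary state.

Fix a faithful state $\chi$. Choose stationary $\eta^j$ along which $\mathbb E\operatorname{tr}(\chi\operatorname{supp}\eta^j)$ tends to its supremum, and put $\sigma=\sum_{j\ge1}2^{-j}\eta^j$. Then $\sigma$ attains the supremum. Comparison with $(\sigma+\eta)/2$ shows that $\operatorname{supp}\eta\le\operatorname{supp}\sigma$ a.s. for every stationary $\eta$.

Fix any stationary $\sigma$ with this property; it may be $0$. Put
$$p_\omega=\operatorname{supp}\sigma_\omega,\qquad q_\omega=1-p_\omega,\qquad p_n=p_{\theta^n\omega}.$$
The channel $\Phi_\omega$ maps $[0,\sigma_\omega]$ into $[0,\sigma_{\theta\omega}]$. By (F2), it maps $p_\omega\mathcal Tp_\omega$ into $p_{\theta\omega}\mathcal Tp_{\theta\omega}$.

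### 3.2 A uniform ergodic lemma

The next lemma follows the pattern of the semi-uniform ergodic theorems [18], without assuming weak\* continuity of the maps.

Let either $C_\omega=D$ for all $\omega$, or $C_\omega=[0,\sigma_\omega]$ for all $\omega$. An *invariant family* is a measurable family of probability measures $\mu_\omega$ on $C_\omega$ with $(\Phi_\omega)_*\mu_\omega=\mu_{\theta\omega}$ a.s. Its barycenter $\int x\,d\mu_\omega(x)$ is stationary.

**Lemma 1.** *Let $g:\Omega\times D\to\mathbb R$ be measurable and bounded in modulus by an integrable function of $\omega$. Let $g(\omega,\cdot)$ be weak\* continuous on $C_\omega$. If $\mathbb E\int g\,d\mu_\omega=0$ for every invariant family, then*
$$\sup_{x\in C_\omega}|\mathrm{Av}_N\,g(\theta^n\omega,x_n)|\to0\quad\text{a.s.}$$

*Proof.* Put $a_N(\omega)=\sup_{x\in C_\omega}\sum_{n<N}g(\theta^n\omega,x_n)$. The sum is norm continuous in $x\in C_\omega$, so the supremum can be taken over countably many measurable sections. The process $a_N$ is integrable and subadditive. By Kingman's theorem, $a_N/N$ converges a.s. and in $L^1$ to a constant $\gamma$. It suffices to show $\gamma=0$, since the same argument applies to $-g$.

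Choose measurable points $x^N(\omega)\in C_\omega$ attaining the supremum up to $1$. Define
$$\mu^N_\omega=\mathrm{Av}_N\,\delta\big[\Phi^n_{\theta^{-n}\omega}\,x^N(\theta^{-n}\omega)\big],$$
where $\delta[\cdot]$ is a point mass. Then $\mu^N_\omega$ is carried by $C_\omega$, and
$$\mathbb E\int g\,d\mu_\omega^N\to\gamma,\qquad\|(\Phi_\omega)_*\mu_\omega^N-\mu^N_{\theta\omega}\|_{TV}\le2/N.\tag{6}$$

Let $\kappa^N_\omega$ be the image of $\mu^N_\omega$ under $x\mapsto(x,\Phi_\omega x)$. The probability measures on $D^2$ embed affinely and homeomorphically as a compact convex subset of $\ell^2$, by $\kappa\mapsto(2^{-j}\int f_j\,d\kappa)_j$ with $(f_j)$ dense in the unit ball of $C(D^2)$.

Now use weak compactness in $L^2(\Omega;\ell^2)$ and Mazur's lemma. They give finite convex combinations of $\{\kappa^N:N\ge j\}$, with nonrandom coefficients, that converge a.s. as $j\to\infty$ to a random probability measure $\kappa_\omega$.

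Let $\mu_\omega$ be the first marginal of $\kappa_\omega$. It is carried by $C_\omega$. By (6), the second marginal is $\mu_{\theta\omega}$. By (F3), $y\ge\Phi_\omega x$ for $\kappa_\omega$-almost all $(x,y)$. Since $\Phi_\omega$ preserves the trace and $\theta$ preserves $\mathbb P$,
$$\mathbb E\int\operatorname{tr}(y-\Phi_\omega x)\,d\kappa_\omega=\mathbb E\int\operatorname{tr}y\,d\mu_{\theta\omega}-\mathbb E\int\operatorname{tr}x\,d\mu_\omega=0.$$
Hence $y=\Phi_\omega x$ almost everywhere, and $\mu$ is an invariant family. Continuity of $g(\omega,\cdot)$ on $C_\omega$, dominated convergence and (6) give $\gamma=\mathbb E\int g\,d\mu_\omega=0$. ∎

Apply Lemma 1 with $C_\omega=D$ and $g(\omega,x)=\operatorname{tr}(x\,q_\omega P_kq_\omega)$. The hypothesis holds because barycenters of invariant families are supported in $p_\omega$. With (5) and Jensen's inequality we obtain, almost surely and for all $k$,
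$$\sup_{x\in D}\mathrm{Av}_N\|P_k(x_n-p_nx_np_n)P_k\|_1\to0.\tag{7}$$

**Lemma 2.** *Let $f:\Omega\times\mathcal T\to\mathbb R$ be measurable. Suppose that $|f(\omega,0)|$ and the Lipschitz constant of $f(\omega,\cdot)$ are at most $b(\omega)$, where $\mathbb Eb<\infty$. Then almost surely $\mathrm{Av}_Nf(\theta^n\omega,x_n)$ converges for all positive $x\in p_\omega\mathcal Tp_\omega$.*

*Proof.* Let $\bar f(\omega,x)$ be the upper limit of these averages. By Birkhoff's theorem for $b$, it is a.s. finite and $\mathbb Eb$-Lipschitz in $x$. It also satisfies $\bar f(\theta\omega,\Phi_\omega x)=\bar f(\omega,x)$.

By (F2), $g=f-\bar f$ is weak\* continuous on $[0,\sigma_\omega]$. For each invariant family, Birkhoff's theorem for the skew product $(\omega,x)\mapsto(\theta\omega,\Phi_\omega x)$ shows that $g$ has integral zero. Lemma 1 gives convergence on $[0,\sigma_\omega]$.

Applying this to $f(\omega,cx)$, $c\in\mathbb N$, gives convergence on each $[0,c\sigma_\omega]$. The averages are a.s. Lipschitz in $x$ uniformly in $N$, so the density statement in (F2) finishes the proof. ∎

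### 3.3 The reversible part

The sets $Z^n_\omega=\Phi^n_{\theta^{-n}\omega}[0,\sigma_{\theta^{-n}\omega}]$ are compact, convex and decreasing in $n$. They contain $0$ and $\sigma_\omega$. Define
$$Z_\omega=\bigcap_nZ^n_\omega,\qquad R_\omega=\overline{\operatorname{span}_{\mathbb C}}\,Z_\omega.$$
By (F2), $Z_\omega^n$ is measurable as a map into the compact subsets of $\mathcal T$ with the Hausdorff metric $d_H$. So is its Hausdorff limit $Z_\omega$. From $\Phi_\omega Z_\omega^n=Z^{n+1}_{\theta\omega}$ and compactness we get $\Phi_\omega Z_\omega=Z_{\theta\omega}$.

**Lemma 3.** *Almost surely, $\Phi_\omega$ maps $R_\omega$ isometrically onto $R_{\theta\omega}$, and $\operatorname{dist}(x_n,R_{\theta^n\omega})\to0$ for all $x\in p_\omega\mathcal Tp_\omega$.*

*Proof.* For the first claim we adapt the Freudenthal–Hurewicz argument [19] that a nonexpansive surjection of a compact metric space onto itself is an isometry.

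Put $W_\omega=Z_\omega+iZ_\omega$. Then $\Phi_\omega:W_\omega\to W_{\theta\omega}$ is a nonexpansive surjection. Fix $\varepsilon>0$. Let $m(\omega)$ be the largest size of a subset of $W_\omega$ whose mutual distances are all at least $\varepsilon$. Let $S(\omega)$ be the largest sum of mutual distances among such subsets of size $m(\omega)$. Both are finite and attained. They are measurable, because $m$ is upper semicontinuous for $d_H$, and so is $S$ when $m$ is fixed.

Lifting such a subset from $W_{\theta\omega}$ to $W_\omega$ shows that $m\circ\theta\le m$. By ergodicity, $m$ is a.s. constant. The same lifting then gives $S\circ\theta\le S$, so $S$ is a.s. constant as well.

Lift an optimal subset of $W_{\theta\omega}$ to a set $F\subset W_\omega$. Since $S(\omega)=S(\theta\omega)$, the map $\Phi_\omega$ preserves all distances in $F$. Since $F$ has maximal size, it is $\varepsilon$-dense in $W_\omega$. Thus $\Phi_\omega$ decreases no distance in $W_\omega$ by more than $4\varepsilon$.

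Letting $\varepsilon=1/j\to0$ shows that $\Phi_\omega$ is isometric on $W_\omega$. By linearity it is isometric on $\bigcup_{c>0}c(W_\omega-W_\omega)=\operatorname{span}_{\mathbb C}Z_\omega$, and hence on $R_\omega$. The image of $R_\omega$ is closed and has $\operatorname{span}_{\mathbb C}Z_{\theta\omega}$ as a dense subspace, so it equals $R_{\theta\omega}$.

For the second claim, consider
$$\sup_{x\in[0,\sigma_\omega]}\operatorname{dist}(x_n,Z_{\theta^n\omega})=d_H(Z^n_{\theta^n\omega},Z_{\theta^n\omega}).$$
The left side is nonincreasing in $n$. The right side tends to $0$ in probability, by stationarity. So both tend to $0$ a.s. The span of $[0,\sigma_\omega]$ is dense in $p_\omega\mathcal Tp_\omega$, and the claim follows. ∎

### 3.4 Construction of $E_\omega$, and proof of (a) and (b)

Let $x\in D$, and put $y_n=p_nx_np_n$ and $t_n=\operatorname{tr}y_n$. We claim that $t_n$ increases to a limit $t$, and that
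$$\|y_{n+m}-\Phi^m_{\theta^n\omega}y_n\|_1\le\varepsilon_n:=3(t-t_n)^{1/2}\qquad(n,m\ge0).\tag{8}$$

Fix $n,m$. Write $p=p_n$, $q=1-p$, and let $\Gamma$ be the positive map $\Gamma(w)=p_{n+m}(\Phi^m_{\theta^n\omega}w)p_{n+m}$. On $p\mathcal Tp$ it agrees with $\Phi^m_{\theta^n\omega}$. So $B=\Gamma^*(1)$ satisfies $0\le B\le1$ and $pBp=p$, which forces $B=p+qBq$. Therefore
$$\delta:=t_{n+m}-t_n=\operatorname{tr}\Gamma(qx_nq)\ge0.$$

Put $w=px_nq+qx_np$. Positivity of $x_n$ gives $\pm w\le u\,px_np+u^{-1}qx_nq$ for all $u>0$. Applying $\Gamma$ yields $\|\Gamma w\|_1\le u+\delta/u$, and hence $\|\Gamma w\|_1\le2\sqrt\delta$. The difference in (8) equals $\Gamma(qx_nq)+\Gamma w$, so its norm is at most $\delta+2\sqrt\delta\le3\sqrt\delta$. This proves (8).

By (8) and Lemma 3, $\limsup_j\operatorname{dist}(y_j,R_{\theta^j\omega})\le\varepsilon_n$ for every $n$. So these distances tend to $0$. Choose $r^n\in R_\omega$ with $e_n:=\|y_n-\Phi^n_\omega r^n\|_1\to0$. By the isometry and (8),
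$$\|r^{n+m}-r^n\|_1=\|\Phi_\omega^{n+m}(r^{n+m}-r^n)\|_1\le e_{n+m}+\varepsilon_n+e_n.$$
Thus $r^n$ converges to an element $E_\omega x\in R_\omega$, and
$$\|p_nx_np_n-\Phi_\omega^nE_\omega x\|_1\to0.\tag{9}$$

By the isometry, (9) determines $E_\omega x\in R_\omega$ uniquely. Hence $E_\omega$ extends linearly to $\mathcal T$ with (9) still valid. For the same reason it is the identity on $R_\omega$ and satisfies $E_{\theta\omega}\Phi_\omega=\Phi_\omega E_\omega$.

Also $\|E_\omega x\|_1=\lim\|p_nx_np_n\|_1\le\|x\|_1$. For $x\ge0$ this limit equals $\operatorname{tr}E_\omega x$, so $E_\omega x\ge0$.

For measurability, recall that a measurable compact-valued map has a countable dense family of measurable selections. Rational linear combinations of such selections of $Z_\omega$ give measurable $v^j(\omega)$ that are dense in $R_\omega$. The functions
$$\|E_\omega x-v^j(\omega)\|_1=\lim_n\|p_nx_np_n-\Phi^n_\omega v^j(\omega)\|_1$$
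are measurable. So $E_\omega x$ is a limit of measurable choices among the $v^j(\omega)$.

This proves (a) and the first limit in (b). The second limit follows from (7) and (9), because $P_kKP_k\to K$ in operator norm. The sequence $\|\rho_n-z_n\|_1$ is nonincreasing, and (5) and (9) give the stated bound on its limit.

### 3.5 Proof of (c) and (d)

**(c).** By Stone–Weierstrass, the bounded Lipschitz functions of $P_kxP_k$, $k\ge1$, are dense in $C(D)$. Apply Lemma 2 to a countable dense family of them. Almost surely, $\mathrm{Av}_Nf(z_n)$ converges for all $f\in C(D)$ and all $\rho$. By (7) and (9), $\mathrm{Av}_Nf(\rho_n)$ has the same limit. In particular, $\mathrm{Av}_Nz_n$ and $\mathrm{Av}_N\rho_n$ have a common weak\* limit.

If $0\le x\le c\sigma_\omega$, Birkhoff's theorem gives
$$\limsup_N\mathrm{Av}_N\operatorname{tr}(1-P_k)z_n\le\|E_\omega\rho-x\|_1+c\,\mathbb E\operatorname{tr}(1-P_k)\sigma.$$
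Let $k\to\infty$, and then let $x\to E_\omega\rho$ using (F2). By (F1), $\mathrm{Av}_Nz_n$ converges in norm. Its limit has trace $\operatorname{tr}E_\omega\rho$, so (F1) also gives the criterion for norm convergence of $\mathrm{Av}_N\rho_n$.

Suppose $\operatorname{tr}E_\omega\rho=1$. The empirical measures $\mathrm{Av}_N\delta[\rho_n]$ converge weakly on $D$, and the barycenter of the limit has trace $1$. So these measures and their limit are all carried by the states. By the portmanteau theorem, they converge weakly on that subspace. Its topology is the norm topology by (F1). This proves (c).

**(d).** Apply Lemma 2 to the real and imaginary parts of $\operatorname{tr}X_\omega x$. Almost surely, the limit
$$\operatorname{tr}\hat X_\omega x:=\lim_N\mathrm{Av}_N\operatorname{tr}(X_{\theta^n\omega}\Phi^n_\omega E_\omega x)$$
exists for all $x\in\mathcal T$. It defines a random observable with $\|\hat X_\omega\|\le\mathbb E\|X\|$. The identities $\hat X_\omega=\Phi_\omega^*\hat X_{\theta\omega}=E_\omega^*\hat X_\omega$ follow from (a) and $E_\omega^2=E_\omega$.

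We use the following consequence of Birkhoff's theorem:
$$c_n\to0\quad\Longrightarrow\quad\mathrm{Av}_N\,c_n\|X_{\theta^n\omega}\|\to0.\tag{10}$$
A stationary state $\eta$ is supported in $p$. So (9), (10) and Birkhoff's theorem give $\operatorname{tr}\hat X_\omega\eta_\omega=\mathbb E\operatorname{tr}X\eta$ a.s.

For uniqueness, let $Y$ be the difference of two solutions. Then $\operatorname{tr}Y_{\theta^n\omega}x_n$ does not depend on $n$. Also $\operatorname{tr}Y_\omega x$ has integral zero for every invariant family, since barycenters are stationary. By Lemma 1 it vanishes on $[0,\sigma_\omega]$, and hence on $R_\omega$. Thus $Y_\omega=E_\omega^*Y_\omega=0$.

If $\operatorname{tr}E_\omega\rho=1$, then (b) and (10) allow us to replace $z_n$ by $\rho_n$. If $X$ is compact-valued, put $X^k=P_kXP_k\,1_{\{\|X\|\le k\}}$. By (7), (9) and Birkhoff's theorem,
$$\limsup_N\mathrm{Av}_N|\operatorname{tr}X_{\theta^n\omega}(\rho_n-z_n)|\le2\,\mathbb E\|X-X^k\|.$$
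The right side tends to $0$ as $k\to\infty$. Theorem B is proved. ∎

### 3.6 Proof of Corollary C

**1.** By (c), $\mathrm{Av}_N\mathbb E\chi_n$ converges weak\* to an operator of trace $\mathbb E\operatorname{tr}(\chi E_\omega^*1)$. By (F1), it has a norm convergent subsequence exactly when this trace is $1$. Since $\chi$ is faithful and $E_\omega^*1\le1$, this means $E_\omega^*1=1$ a.s. Strong convergence then follows from (b).

In finite dimension the criterion always holds. The norms $c_n=\|\Phi_\omega^n(1-E_\omega)\|\le2$ tend to $0$ and are submultiplicative along $\theta$. Hence $\mathbb E\log c_n<0$ for some $n$, and Kingman's theorem gives $\lim\frac1n\log c_n<0$ a.s.

**2.** Put $\Psi=\mathbb E[\Phi\otimes\Phi]$. If an attracting $\sigma$ exists, then $\Psi^n(\rho\otimes\rho')=\mathbb E[\rho_n\otimes\rho_n']\to\mathbb E[\sigma\otimes\sigma]$. Product states span a dense subspace, so $\Psi$ is ergodic.

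Conversely, let $\Psi$ be ergodic. A partial trace shows that $\bar\Phi$ is ergodic, with limit $\rho_+$ say. The process is then tight, so a stationary state $\sigma$ exists.

Let $x=\rho-\rho'$ be a difference of states and let $K$ be self-adjoint. Since $\operatorname{tr}(x\otimes x)=0$,
$$\mathrm{Av}_N\mathbb E(\operatorname{tr}Kx_n)^2=\operatorname{tr}\big[(K\otimes K)\,\mathrm{Av}_N\Psi^n(x\otimes x)\big]\to0.$$
Hence $\mathrm{Av}_N\mathbb E\|P_kx_nP_k\|_1\to0$ for each $k$. By (5) and Jensen's inequality,
$$\limsup_N\mathrm{Av}_N\mathbb E\|x_n\|_1\le4(\operatorname{tr}(1-P_k)\rho_+)^{1/2},$$
and the right side tends to $0$ as $k\to\infty$. As $\|x_n\|_1$ is nonincreasing, it tends to $0$ a.s. By separability this holds simultaneously for all $\rho,\rho'$. Take $\rho'=\sigma_\omega$. ∎

## 4. Instantaneous observables and correlated initial states

In [1], the system meets probes $k=1,2,\dots$ with algebras $\mathfrak M_k$ and reference states $\varphi_k$. Each $\varphi_k$ is invariant under the free dynamics of its probe. The $k$-th interaction is an automorphism $\alpha_k$ of $\mathfrak M\bar\otimes\mathfrak M_k$, and the corresponding channel is
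$$\Phi_{\theta^{k-1}\omega}\rho=(\rho\otimes\varphi_k)\circ\alpha_k|_{\mathfrak M}.$$
The reduced dynamics operator $M$ of [1] is $\Phi^*$ under the identification $A\mapsto A\psi_{\mathcal S}$.

An *instantaneous observable* is a uniformly bounded sequence $O_m$ acting on the system and the probes $m-l,\dots,m+r$. Put $n=m-l-1$. Evolve $O_m$ back to time $n$ and take the partial expectation in those probes. The resulting element of $\mathfrak M$ is the operator $N_m(O)$ of [1]. As in assumption (R2) there, suppose that it has the form $X_{\theta^n\omega}$. Let $\alpha_\omega^m$ denote the full dynamics.

**Proposition 4.** *Suppose that almost surely $\mathrm{Av}_N\rho_n(X_{\theta^n\omega})$ converges for all states $\rho$ of $\mathfrak M$. Then almost surely the Cesàro means of $\varrho(\alpha_\omega^m(O_m))$ converge for all normal states $\varrho$ of the system together with the chain. If the first limit is a constant, the second is the same constant.*

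*Proof.* Take $\omega$ such that the hypothesis holds at every $\theta^j\omega$. First let $\varrho=\varrho'\otimes\varphi_{j+1}\otimes\varphi_{j+2}\otimes\cdots$, where $\varrho'$ is a state of the system and the first $j$ probes. At time $j$, the system is in some state $\rho$ and is uncorrelated with the later probes. So for $n\ge j$,
$$\varrho(\alpha_\omega^m(O_m))=(\Phi^{n-j}_{\theta^j\omega}\rho)(X_{\theta^n\omega}),$$
and the hypothesis at $\theta^j\omega$ applies.

Such states $\varrho$ are norm dense. Indeed, in the infinite tensor product, the projections onto the reference vector of the probes beyond $j$ increase to $1$. Uniform boundedness of $O_m$ completes the proof. ∎

Thus Theorem A contains the main theorem of [1] in its original form. Theorem B extends it to all tight stationary ergodic sequences on $B(H)$, with a constant limit when the stationary state is unique.

## 5. The random one-atom maser

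The motivating example of [1] is a cavity mode, which is infinite dimensional and so is not covered there. For constant nonresonant parameters and positive temperature, Bruneau and Pillet [13] proved relaxation in ergodic mean. Bruneau [14] proved it without averaging. We allow all parameters to be random and correlated in time. The gauge decomposition used below is taken from these papers.

Let $H=\ell^2(\mathbb N_0)$, with annihilation operator $a$, and let $b$ be the lowering operator on $\mathbb C^2$. Let $\nu,\epsilon\in\mathbb R$, $\lambda\in\mathbb R\setminus\{0\}$, $\tau>0$ and $s\in(0,1)$ be random variables on $\Omega$. Define
$$h=\nu a^*a+\epsilon b^*b+\lambda(a^*b+ab^*),\qquad\Phi_\omega x=\operatorname{tr}_{\mathbb C^2}\big[e^{-i\tau h}\big(x\otimes\operatorname{diag}(1-s,s)\big)e^{i\tau h}\big].$$
For a thermal atom, $s=(1+e^{\beta\epsilon})^{-1}$.

Since $h$ commutes with $a^*a+b^*b$, the channel commutes with the gauge group $x\mapsto e^{ita^*a}xe^{-ita^*a}$. Diagonalizing the $2\times2$ blocks of $h$ shows that $\Phi_\omega$ acts on diagonal states as a birth–death chain. It moves $k\to k+1$ with probability $s\,d(k+1)$ and $k\to k-1$ with probability $(1-s)\,d(k)$. Here $d(0)=0$ and
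$$d(k)=\frac{4\lambda^2k}{\Omega_k^2}\sin^2\frac{\tau\Omega_k}2,\qquad\Omega_k=\sqrt{(\epsilon-\nu)^2+4\lambda^2k}.$$

We assume that there is no common Rabi resonance:
$$\mathbb P(d(k)>0)>0\quad\text{for all }k\ge1.\tag{NR}$$
This is necessary for loss of memory. If it fails at $k$, the probability of having fewer than $k$ photons is conserved.

**Theorem D.** *Under (NR), exactly one of the following holds.*

1. *There is a unique stationary state $\sigma$. It is diagonal and faithful, and almost surely $\|\rho_n-\sigma_{\theta^n\omega}\|_1\to0$ for all states $\rho$.*
2. *There is no stationary state, and almost surely $\mathrm{Av}_N\rho_n\to0$ weak\* for all states $\rho$.*

*Case 1 holds if $s\le s_*$ a.s. for a constant $s_*<1/2$. If $s<1/2$ is constant, then $\sigma$ is the Gibbs state with ratio $s/(1-s)$.*

*For i.i.d. parameters, case 1 holds if and only if*
$$\sum_{k\ge0}w_k<\infty,\qquad w_k=\prod_{j=1}^k\frac{\mathbb E[s\,d(j)]}{\mathbb E[(1-s)\,d(j)]}.$$
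*Then $\mathbb E\sigma$ is proportional to $\sum_kw_k|k\rangle\langle k|$. The series converges whenever $s<1/2$ a.s.*

*Proof.* **The diagonal chain.** Every holding probability is positive. Otherwise $d(k)=d(k+1)=1$, which forces $k\ge1$ and $\epsilon=\nu$. Then both $\tau\lambda\sqrt k$ and $\tau\lambda\sqrt{k+1}$ would be odd multiples of $\pi/2$, contradicting the irrationality of $\sqrt{k(k+1)}$.

By (NR) and ergodicity, each $d(k)$ with $k\ge1$ is a.s. positive at infinitely many times. So the $n$-step transition probabilities a.s. satisfy
$$Q^n_\omega(k,0)>0\quad\text{for each }k\text{ and all large }n.\tag{11}$$

**The dichotomy.** If there is no stationary state, then $E_\omega=0$ and Theorem B gives case 2.

Otherwise let $\sigma$ be the diagonal part of a stationary state. It is stationary by gauge covariance. Positive holding probabilities show that $\langle k|\sigma_\omega|k\rangle>0$ implies $\langle k|\sigma_{\theta\omega}|k\rangle>0$. So this event has probability $0$ or $1$. By (NR), if it has probability $1$ for one $k$, the same holds for the neighbours of $k$. Hence $\sigma$ is faithful.

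Use this $\sigma$ in Section 3. Then $p_\omega=1$, $E_\omega$ preserves the trace, and $R_\omega$ is gauge invariant. For case 1 it suffices to prove $R_\omega=\mathbb C\sigma_\omega$. Indeed, then $E_\omega\rho=\sigma_\omega$, and uniqueness follows from the convergence.

Let $x\in R_\omega$ and $m\ge1$. Fourier averaging over the gauge group shows that $R_\omega$ contains the band
$$x^{(m)}=\sum_kx_{k,k+m}|k\rangle\langle k+m|,\qquad\|x^{(m)}\|_1=\sum_k|x_{k,k+m}|.$$
The channels preserve each band. Cauchy–Schwarz, applied first in a Kraus representation and then to the sum over $j$, gives
$$\big\|\Phi^n_\omega(|k\rangle\langle k+m|)\big\|_1\le\sum_{j\ge0}\sqrt{Q^n_\omega(k,j)\,Q^n_\omega(k+m,j+m)}\le\sqrt{1-Q_\omega^n(k+m,0)}.$$
By (11), the right side is less than $1$ for large $n$. A nonzero $x^{(m)}$ would therefore lose norm, contradicting Theorem B(a). Since $R_\omega$ is closed under adjoints, all its elements are diagonal.

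If $\dim R_\omega>1$, then $R_\omega$ contains a nonzero, self-adjoint, traceless, diagonal $x=x^+-x^-$. By (11), both $\Phi^n_\omega x^+$ and $\Phi_\omega^nx^-$ eventually charge the vacuum. So $x$ loses norm, again a contradiction. This proves the dichotomy.

**Existence for $s\le s_*$.** Let $F(k)$ be the probability of at least $k$ photons in a diagonal state. For $k\ge1$, one step replaces $F(k)$ by
$$(1-d(k))F(k)+d(k)\big[sF(k-1)+(1-s)F(k+1)\big].$$
Put $r=s_*/(1-s_*)<1$. For $s\le s_*$ we have $s/r+(1-s)r\le1$, with equality at $s=s_*$. So the bound $F(k)\le r^k$ is preserved. Starting from the vacuum, $\langle0|\rho_n|0\rangle\ge1-r$ for all $n$, which excludes case 2. If $s\equiv s_*$, then $F(k)=r^k$ is invariant.

**I.i.d. parameters.** On diagonal states, $\bar\Phi$ is an irreducible birth–death chain with reversible measure $w$. Start from the vacuum. Then $\mathrm{Av}_N\bar\Phi^n\rho$ tends to the normalization of $w$ if $\sum w_k<\infty$, and tends weak\* to $0$ otherwise. This limit is $\mathbb E\sigma$ in case 1 and $0$ in case 2, which proves the criterion.

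If $s<1/2$ a.s., then $w_k\le\exp\big(-\sum_{j\le k}\mathbb E[(1-2s)d(j)]\big)$. By Fejér's theorem, a sequence $\sqrt{c+c'j}$ with $c\ge0$ and $c'>0$ is equidistributed modulo $1$. Hence $\frac1k\sum_{j\le k}d(j)\to\frac12$ for every $\omega$. By dominated convergence, $w_k$ decays exponentially. ∎

## 6. The two theorems cannot be merged

**Example 1: norm convergence fails in the setting of Theorem A.** Let $\mathfrak M=L^\infty[0,1]$. Let $\Phi_\omega$ push densities forward by $t\mapsto(t+\omega_0)/2$, where the $\omega_n$ are independent fair bits. Then $\bar\Phi f(t)=f(2t\bmod1)$, so $\bar\Phi$ is ergodic with limit the constant density $1$.

However, $\rho_n$ is supported on an interval of length $2^{-n}$. All $\rho_n$ with $n\ge m$ are therefore supported in a common set of measure at most $2^{1-m}$. Hence $\|\mathrm{Av}_N\rho_n-1\|_1\to2$ for every $\omega$.

**Example 2: Theorem A fails for 1-dependent sequences.** Let $\mathbb T=\mathbb R/\mathbb Z$ and $\mathfrak M=L^\infty(\mathbb T\times\{0,1\})$. Let the $\omega_n$ be independent and uniform on $\mathbb T$. Write $c\in\mathbb T$ as $c=(j+t)/2$, with $j\in\{0,1\}$ and $t\in[0,1)$. For $t\neq0$ put
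$$S(c)=\frac{j+t/2}2,\qquad G(c)=j+1_\Lambda(\lfloor-\log_2t\rfloor)\bmod2,\qquad\Lambda=\bigcup_k\big[(2k)!,(2k+1)!\big).$$
Let $\Phi_\omega$ push densities forward by the nonsingular map
$$(u,v)\mapsto\big(S(u-\omega_0)+\omega_1,\ G(u-\omega_0)\big).$$
After $n\ge1$ steps, the point $(u,v)$ is at $(S^nc+\omega_n,\ G(S^{n-1}c))$, where $c=u-\omega_0$.

Averaging over $\omega$ makes $c$ uniform and independent of $\omega_n$, and makes $j$ a fair bit independent of $t$. So $\mathbb E\rho_n$ is the uniform state for all $n\ge1$ and all $\rho$.

Now fix $\omega$, and let $u$ be uniform on $[0,1/2)$. Let $\alpha$ be the probability that $j=1$; then $\alpha\ne1/2$ for almost every $\omega$. The second coordinate at time $n$ is $j+1_\Lambda(\lfloor-\log_2t\rfloor+n-1)\bmod 2$. By dominated convergence, the Cesàro means of its expectation tend to $\alpha$ along $N=(2k)!$ and to $1-\alpha$ along $N=(2k+1)!$.

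So the time averages diverge almost surely, although the averaged state is constant from time $1$ on.
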